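\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathrm{br}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{``True'' self-avoiding walks with site repulsion on general trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ``true'' self-avoiding walk of Amit, Parisi and Peliti on infinite locally finite trees. This walk moves to a neighbouring vertex with probability proportional to $e^{-\beta L}$, where $L$ counts its earlier visits to that vertex. For the variant that counts edge crossings, Nguyen recently confirmed a conjecture of Kosygina by showing that the value $1/2$ of the branching-ruin number separates recurrence from transience. We answer the same question for the original model: no threshold of this kind exists. For every $\beta>0$, every infinite tree of bounded degree is quasi-isometric both to a tree on which the walk is transient and to a tree on which it is recurrent and reaches only a distance of order $\log n$ in $n$ steps. In particular, the walk can be recurrent on a non-amenable tree. We also prove that it is transient whenever the branching number exceeds $1+e^{-\beta}$.
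\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ``true'' self-avoiding walk is pushed away from the places it has often visited. Amit, Parisi and Peliti \cite{APP} introduced it as a model of a growing polymer, with the repulsion exerted by vertices. The best understood version is a later one, due to T\'oth \cite{Toth}, in which the repulsion is exerted by edges. For that version the local times along a path form a Markov chain. On $\Z$ the two versions are expected to behave alike. On trees, the edge version obeys a sharp recurrence criterion which involves only the growth of the tree \cite{Nguyen}. We ask whether the original model obeys such a criterion too, and we show that it does not.

\subsection{Description of the model and main results}

Throughout, $\T=(V,E)$ is an infinite, locally finite tree with root $\rho$. A vertex $v$ has degree $d_v$, distance $|v|$ from $\rho$ and, if $v\ne\rho$, parent $v^-$. Adjacency is written $\sim$. Fix $\beta>0$. The \textbf{``true'' self-avoiding walk with site repulsion}, or ${\rm TSAW}(\beta)$, is the process $\X=(X_n)_{n\ge0}$ with $X_0=\rho$ and
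\begin{equation}\label{eq:law}
\P(X_{n+1}=u\mid X_0,\dots,X_n)=\one_{\{u\sim X_n\}}\,
\frac{e^{-\beta L_n(u)}}{\sum_{w\sim X_n}e^{-\beta L_n(w)}},
\qquad L_n(x):=\sum_{t=0}^n\one_{\{X_t=x\}}.
\end{equation}
We call $L_n(x)$ the \textbf{local time} at $x$. The walk is
\begin{itemize}
\item \textbf{recurrent} if $L_n(x)\to\infty$ for all $x\in V$;
\item \textbf{transient} if $\sup_nL_n(x)<\infty$ for all $x\in V$.
\end{itemize}
Replacing $L_n(u)$ in \eqref{eq:law} by the number of crossings of the edge $\{X_n,u\}$, and likewise for $w$, gives the walk with \textbf{bond repulsion}.

Scaling arguments predict that on $\Z^d$ the walk moves on the scale $n^{2/3}$ for $d=1$ and diffusively for $d\ge3$; see \cite{APP,PP}. For bond repulsion on $\Z$, T\'oth \cite{Toth} established the exponent $2/3$ by a Ray--Knight method, and T\'oth and Werner \cite{TW} constructed the limiting motion. Continuous-time versions were treated in \cite{TV} on $\Z$ and, from a stationary initial profile, in \cite{HTV} for $d\ge3$. As T\'oth and Vet\H o point out in \cite{TV}, the local time profile of \eqref{eq:law} is not Markovian, so the Ray--Knight method does not apply to it. In the phase diagram of Erschler, T\'oth and Werner \cite{ETW}, the model \eqref{eq:law} on $\Z$ lies on the border of a conjectured slow phase. Its zero-temperature limit is the search rule known as node counting, which Koenig and Szymanski \cite{KS} showed can take exponential time on finite undirected graphs.

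Two parameters measure the growth of a tree. Put $|e|=|v|$ for $e=\{v^-,v\}$, and let $\Pi$ be the family of \textbf{cutsets}, that is, minimal sets of edges whose removal leaves $\rho$ in a finite component. The \textbf{branching number} of Lyons \cite{Lyons90} and the \textbf{branching-ruin number} of Collevecchio, Kious and Sidoravicius \cite{CKS} are
\[
\br(\T)=\sup\Big\{\lambda\ge1:\inf_{\pi\in\Pi}\sum_{e\in\pi}\lambda^{-|e|}>0\Big\},\quad
\br_r(\T)=\sup\Big\{s\ge0:\inf_{\pi\in\Pi}\sum_{e\in\pi}|e|^{-s}>0\Big\}.
\]
The second is the critical parameter of once-reinforced random walk \cite{CKS}. (For an excited walk whose type is not determined by these two numbers, see Huynh \cite{Huynh}.)

Kosygina conjectured that ``true'' self-avoiding walks on trees of polynomial growth undergo a phase transition between recurrence and transience; see \cite{Nguyen}. Nguyen \cite{Nguyen} proved this for bond repulsion: for every $\beta>0$, that walk is recurrent if $\br_r(\T)<1/2$ and transient if $\br_r(\T)>1/2$. To our knowledge the question has remained open for the original model \eqref{eq:law}. Our main theorem shows that both phases occur for this model, and that the large-scale geometry of the tree does not separate them.

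\begin{theorem}\label{thm:main}
Let $\beta>0$ and let $\T$ be an infinite tree of bounded degree. There are an integer $M$ and two trees $\T^-$ and $\T^+$ of bounded degree with the following properties. Each is obtained from $\T$ by subdividing every edge into $M$ edges and attaching pendant paths of length one or two to the new vertices, and:
\begin{itemize}
\item[(i)] on $\T^-$, ${\rm TSAW}(\beta)$ is a.s.\ recurrent, and a.s.
\[
0<\liminf_{n\to\infty}\frac{\max_{t\le n}|X_t|}{\log n}
\le\limsup_{n\to\infty}\frac{\max_{t\le n}|X_t|}{\log n}<\infty;
\]
\item[(ii)] on $\T^+$, ${\rm TSAW}(\beta)$ is a.s.\ transient.
\end{itemize}
\end{theorem}

Both trees are quasi-isometric to $\T$. Logarithmic displacement is the slowest possible on a tree of bounded degree (Lemma~\ref{lem:log}). Growth does decide the type of the walk once it is fast enough.

\begin{theorem}\label{thm:br}
Let $\T$ be any infinite locally finite tree. If $\br(\T)>1+e^{-\beta}$, then ${\rm TSAW}(\beta)$ on $\T$ is a.s.\ transient.
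\end{theorem}

In particular, the walk is transient for all $\beta>0$ on every regular tree of degree at least three. The two theorems have the following consequences.

\begin{corollary}\label{cor}
Let $\beta>0$.
\begin{itemize}
\item[(a)] For every $s\in[0,\infty]$ there are two trees of bounded degree, both with branching-ruin number $s$, such that ${\rm TSAW}(\beta)$ is a.s.\ recurrent on one and a.s.\ transient on the other.
\item[(b)] There is a non-amenable tree of bounded degree on which simple random walk is transient, ${\rm TSAW}(\beta)$ is a.s.\ recurrent, and ${\rm TSAW}(\beta')$ is a.s.\ transient for all large $\beta'$.
\end{itemize}
\end{corollary}

Together with Nguyen's theorem, part (a) shows that site repulsion can be recurrent where bond repulsion is transient, and conversely. We do not claim that the constant in Theorem~\ref{thm:br} is optimal: our results place the supremum of $\br(\T)$ over recurrent trees in $(1,1+e^{-\beta}]$. The proof of Theorem~\ref{thm:main} uses leaves in an essential way, and it does not decide recurrence on $\Z$.

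\subsection{Structure of the paper and strategies of the proofs}

In Section~\ref{sec:constr} we build the walk from independent uniform random variables attached to the vertices. These give pathwise inequalities between the local times at adjacent vertices. The inequalities hold at all times, and the constant at a vertex depends only on the variables attached to it.

Section~\ref{sec:block} is the core of the proof. Informally, a vertex with $k$ leaves is left for a neighbour of local time $h$ only after each leaf has been visited about $h$ times. Its own local time is then about $kh$. On a path of such vertices, each crossing of an edge therefore multiplies the relevant local time by $k$, up to summable relative errors. So the value at the first crossing is never forgotten. We prescribe this value by attaching pendant paths of length two, which matter at the first passage and are negligible later. If the prescribed values change slowly along the path, the walk never turns back in its interior, and all edges there are crossed equally often, up to one. The resulting \textbf{block} keeps the local time at one end much smaller than at the other, whatever the walk does outside it (Proposition~\ref{prop:block}).

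In Section~\ref{sec:chains} we replace each edge of $\T$ by a chain of blocks. With one orientation of the blocks, the local times are dominated by a Markov chain which runs away from the root and dies out exponentially fast. With the other, they are dominated by a contracting chain which runs towards the root. This proves Theorem~\ref{thm:main}. In Section~\ref{sec:perc} we prove Theorem~\ref{thm:br} by comparison with a quasi-independent percolation, and we deduce Corollary~\ref{cor}.

Forward and backward chains of local times go back to the Ray--Knight method, as used in \cite{KKS,Toth} and on trees in \cite{Nguyen}. There they describe the local times exactly. Here there is no such description, and the role of the blocks is to produce chains which only bound the local times. The use of leaves to inflate visit counts appears in the node counting examples of \cite{KS}. On a logarithmic scale, the rule $h\mapsto kh$ is the update rule of Korf's algorithm LRTA* \cite{Korf}.

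\section{Strong construction}\label{sec:constr}

In this section $\T$ is arbitrary. We construct $\X$ in Section~\ref{sec:unif} and compare local times at adjacent vertices in Section~\ref{sec:adj}. The letter $C$ denotes finite constants which depend only on $\beta$ and may differ from line to line.

\subsection{Construction from uniform random variables}\label{sec:unif}

Give the neighbours of each vertex a fixed order. Let $(U(v,j):v\in V,\ j\ge1)$ be independent and uniform on $(0,1)$. Set $X_0=\rho$, and suppose that $X_n=v$ and $L_n(v)=j$. List the neighbours of $v$ as $u_1,\dots,u_{d_v}$ so that
\[
L_n(u_1)\ge\dots\ge L_n(u_{d_v}),
\]
breaking ties by the fixed order. Let $p_1\le\dots\le p_{d_v}$ be their probabilities in \eqref{eq:law}. Put $X_{n+1}=u_i$, where $i$ is the least index with $p_1+\dots+p_i\ge U(v,j)$. No variable is used twice, so $\X$ has the law \eqref{eq:law}. We call this step the $j$-th \textbf{departure} from $v$.

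Define $W_v:=1\wedge\inf_{j\ge1}j^2U(v,j)$. By a union bound,
\begin{equation}\label{eq:W}
\P(W_v<w)\le2w\qquad\text{for }0<w\le1.
\end{equation}
We work on the almost sure event that every $W_v$ is positive, and set
\[
\eps_v(j):=\frac1\beta\log\frac{d_vj^2}{W_v},\qquad
R_v:=1+\frac1\beta\log^+\frac{16d_v^3}{\beta^2W_v},\qquad
Z_v:=3d_vR_v.
\]
These depend only on $U(v,\cdot)$, and \eqref{eq:W} gives
\begin{equation}\label{eq:EZ}
\E[Z_v]\le Cd_v^2.
\end{equation}

\begin{lemma}\label{lem:step}
Suppose that $X_n=v$, $L_n(v)=j$ and $w\sim v$. Then:
\begin{itemize}
\item[(a)] $L_n(X_{n+1})\le L_n(w)+\eps_v(j)$;
\item[(b)] each neighbour of $v$ receives at most $L_n(w)+\eps_v(j)+1$ of the first $j$ departures from $v$.
\end{itemize}
\end{lemma}

\begin{proof}
If $X_{n+1}=u_i$, then
\[
W_v/j^2\le U(v,j)\le p_1+\dots+p_i\le d_vp_i\le d_ve^{-\beta(L_n(u_i)-L_n(w))}.
\]
This is (a). Now let $u$ receive $r\ge1$ of the first $j$ departures, the last of them at time $t\le n$. Then $L_t(u)\ge r-1$. Apply (a) at time $t$, and use that $\eps_v$ and the local times are non-decreasing, to obtain (b).
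\end{proof}

\subsection{Local times at adjacent vertices}\label{sec:adj}

\begin{lemma}\label{lem:lip}
For all $v\sim w$ and $n\ge0$,
\begin{equation}\label{eq:lip}
L_n(v)\le2d_v\big(L_n(w)+R_v\big),\qquad L_n(v)+1\le Z_v\big(L_n(w)+1\big).
\end{equation}
If $X_n=v$, then also
\begin{equation}\label{eq:choice}
L_n(X_{n+1})\le2\big(L_n(w)+R_v\big).
\end{equation}
\end{lemma}

\begin{proof}
Going back to the last visit to $v$, if there is one, we may assume that $X_n=v$. Let $j=L_n(v)$. Since $\log j\le\beta j/(4d_v)+\log(4d_v/\beta)$, we have
\[
\eps_v(j)\le\frac{j}{2d_v}+R_v-1.
\]
Summing Lemma~\ref{lem:step}(b) over the neighbours of $v$ gives $j\le d_v(L_n(w)+R_v)+j/2$. This is the first inequality in \eqref{eq:lip}, and the second follows because $R_v\ge1$. The same two bounds give $\eps_v(j)\le L_n(w)+2R_v$. With Lemma~\ref{lem:step}(a) this proves \eqref{eq:choice}.
\end{proof}

\begin{lemma}\label{lem:dich}
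Almost surely, $\X$ is either recurrent or transient, and it visits infinitely many vertices.
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, if one vertex is visited infinitely often, then so are its neighbours, and hence all vertices. A walk with finite range would visit some vertex infinitely often.
\end{proof}

\begin{lemma}\label{lem:log}
If $\T$ has bounded degree, then $\liminf_n\max_{t\le n}|X_t|/\log n>0$ a.s.
\end{lemma}

\begin{proof}
Let $\mathcal P_v$ be the set of vertices on the path from $\rho$ to $v$, and put $S_r:=\sum_{|v|\le r}\prod_{u\in\mathcal P_v}Z_u$. By independence and \eqref{eq:EZ}, $\E[S_r]\le D^{r+1}$ for some $D>1$. By Markov's inequality and the Borel--Cantelli lemma, a.s.\ $S_r\le(2D)^{r+1}$ for all large $r$.

Let $r=\max_{t\le n}|X_t|$, which tends to infinity with $n$. Applying \eqref{eq:lip} along a path from $\rho$ to a vertex at distance $r+1$ gives $L_n(\rho)+1\le S_r$. Applying it along $\mathcal P_v$ then gives $L_n(v)\le S_r\prod_{u\in\mathcal P_v}Z_u$. Summing over $|v|\le r$, we get $n+1\le S_r^2$, and the lemma follows.
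\end{proof}

\section{Local times across a block}\label{sec:block}

In Section~\ref{sec:def} we define the blocks and state the inequality they satisfy. We count departures from a vertex of a block in Section~\ref{sec:dep}, follow the crossings of its edges in Section~\ref{sec:cross}, and complete the proof in Section~\ref{sec:proofblock}.

\subsection{Blocks and the transfer inequality}\label{sec:def}

Let $m:=31$. Let $q\ge3$ be an integer, to be chosen large depending only on $\beta$, and put $k:=q^4$.

\begin{definition}
A \textbf{block} consists of a path $v_0,\dots,v_m$, its \textbf{spine}, together with $k$ leaves and $K_i$ pendant paths of length two attached to each $v_i$. It is
\begin{itemize}
\item \textbf{descending} if $K_i=q^{4+m-i}$ for $0\le i\le m$;
\item \textbf{ascending} if $K_i=q^{4+i}$ for $0\le i\le m$.
\end{itemize}
\end{definition}

When a block is part of a tree, we always require the following. The root lies outside the block. The block is joined to the rest of the tree by exactly two edges, from $v_0$ to its parent $v_{-1}$ and from $v_m$ to a child $v_{m+1}$. In the fixed order of the neighbours of $v_i$, the vertex $v_{i+1}$ comes last. Note that $k\le K_i$ and $d_{v_i}=k+K_i+2\le3K_i$.

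\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.2pt}]
\draw (-2,0)--(4.3,0) (5.7,0)--(9,0);
\node at (5,0) {$\cdots$};
\foreach \x/\n in {0/3,3/2,7/1}{
  \foreach \t in {-\n,...,\n}{
    \draw (\x,0)--(\x+.15*\t,.7) node[v]{} --(\x+.3*\t,1.4) node[v]{};}
  \foreach \t in {-1,0,1}{\draw (\x,0)--(\x+.3*\t,-.8) node[v]{};}}
\foreach \x/\lab in {-2/{-1},0/0,3/1,7/m,9/{m+1}}{
  \node[v] at (\x,0) {};
  \node at (\x+.55,-.3) {$v_{\lab}$};}
\end{tikzpicture}
\caption{A descending block, with the $K_i$ pendant paths drawn above $v_i$ and the $k$ leaves below it.}
\end{figure}

\begin{proposition}[Transfer inequality]\label{prop:block}
There exist $q$, $\theta\in(0,1/2]$ and $\Lambda\ge1$, depending only on $\beta$, with the following property. For each block in a tree there is a positive random variable $A$, determined by the variables $U(x,\cdot)$ with $x$ in the block, such that $\E[A^\theta]\le1/2$ and, a.s.\ for all $n\ge0$,
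\begin{align}
L_n(v_m)+1&\le A\big(L_n(v_{-1})+1\big)+\Lambda&&\text{if the block is descending},\label{eq:desc}\\
L_n(v_0)+1&\le A\big(L_n(v_{m+1})+1\big)+\Lambda&&\text{if the block is ascending}.\label{eq:asc}
\end{align}
\end{proposition}

Fix a block of either type. Let $G$ be the event that:
\begin{itemize}
\item[(G1)] $W_x\ge q^{-m-5}$ for every vertex $x$ of the block;
\item[(G2)] for each $0\le i\le m$, we have $U(v_i,j)\le1-2/K_i$ for all $j\le K_i/q$, and $U(v_i,j)>1-1/(3K_i)$ for some $j\le qK_i$.
\end{itemize}
The block has at most $4(m+1)q^{m+4}$ vertices. Hence, by \eqref{eq:W},
\begin{equation}\label{eq:PG}
\P(G^c)\le(m+1)\big(8/q+2/q+e^{-q/3}\big).
\end{equation}
All degrees in the block are at most $3q^{m+4}$. So there is $B\ge2$, depending only on $\beta$, such that on $G$
\begin{equation}\label{eq:eps}
\eps_x(j)\le\eps(j):=B\log(qj)\quad\text{and}\quad R_x\le B\log q
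\end{equation}
for all $x$ in the block and all $j\ge1$. In particular $\eps(j)\ge1+\log_2j$.

In Sections~\ref{sec:dep} and~\ref{sec:cross} we assume that $G$ holds and that $q$ is large. The arguments there are deterministic, and the constants $C$ do not depend on $q$.

\subsection{Departures from the spine}\label{sec:dep}

We first show that a neighbour which carries a leaf of its own is rarely chosen.

\begin{lemma}\label{lem:slow}
Let $0\le i\le m$. Let $w\sim v_i$ be the middle vertex of a pendant path, or a vertex of the spine. Then at most $5\eps(j)$ of the first $j$ departures from $v_i$ go to $w$.
\end{lemma}

\begin{proof}
Let $j_1<j_2\le j$ be the indices of two consecutive departures from $v_i$ to $w$. After the first of them, the walk comes back by a step from $w$ to $v_i$, at some time $t$ with $L_t(v_i)=j_1$. Let $z$ be a leaf attached to $w$. Every visit to $z$ follows a visit to $w$, so $L_t(z)\le L_t(w)$. Lemma~\ref{lem:step}(a) at $w$ gives
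\[
j_1\le L_t(z)+\eps(L_t(w))\le L_t(w)+\eps(L_t(w)).
\]
Hence $L_t(w)\ge j_1-\eps(j)$. This is trivial if $L_t(w)>j$, and otherwise it follows from the display.

At the $j_2$-th departure from $v_i$, Lemma~\ref{lem:step}(a) shows that each of the $k$ leaves of $v_i$ has local time at least $j_1-2\eps(j)$. Each visit to one of these leaves follows its own visit to $v_i$. Therefore $j_2\ge k(j_1-2\eps(j))$, and so $j_2\ge2j_1$ whenever $j_1\ge4\eps(j)$. The number of departures to $w$ is thus at most $4\eps(j)+1+\log_2j\le5\eps(j)$.
\end{proof}

\begin{lemma}\label{lem:gain}
\begin{itemize}
\item[(a)] There is $\Lambda_0$, depending only on $\beta$ and $q$, such that
\[
L_n(v_i)\le3kL_n(w)+\Lambda_0\qquad\text{for all }0\le i\le m,\ w\sim v_i,\ n\ge0.
\]
\item[(b)] Suppose that $1\le i\le m-1$, $X_n=v_i$, $X_{n+1}\in\{v_{i-1},v_{i+1}\}$ and $h:=L_n(X_{n+1})\ge1$. Then
\[
|L_n(v_i)-kh|\le CK_i\log(qh).
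\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $X_n=v_i$, and we put $j=L_n(v_i)$. Bound the departures to the $k$ leaves and to $v_{i\pm1}$ by Lemma~\ref{lem:step}(b), and those into the pendant paths by Lemma~\ref{lem:slow}. This gives
\[
j\le(k+2)\big(L_n(w)+\eps(j)+1\big)+5K_i\eps(j)\le(k+2)L_n(w)+11K_i\eps(j).
\]
Choose $\Lambda_0$ so that $11q^{m+4}\eps(j)\le j/2$ for all $j>\Lambda_0$. Then either $j\le\Lambda_0$, or $j\le2(k+2)L_n(w)\le3kL_n(w)$.

(b) Put $j=L_n(v_i)$. By Lemma~\ref{lem:step}(a), each leaf of $v_i$ has local time at least $h-\eps(j)$. By Lemma~\ref{lem:step}(b) with $w=X_{n+1}$, each leaf receives at most $h+\eps(j)+1$ of the first $j$ departures. Lemma~\ref{lem:slow} applies to all the other $K_i+2$ neighbours. Hence
\[
k\big(h-\eps(j)\big)\le j\le k\big(h+\eps(j)+1\big)+5(K_i+2)\eps(j),
\]
and so $|j-kh|\le17K_i\eps(j)$. Finally, \eqref{eq:lip} and \eqref{eq:eps} give $j\le6q^{m+4}(h+B\log q)$. Thus $\eps(j)\le C\log(qh)$.
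\end{proof}

\subsection{Successive crossings of an edge}\label{sec:cross}

For $1\le i\le m-2$, let $e_i:=\{v_i,v_{i+1}\}$. If the $r$-th crossing of $e_i$, in either direction, is the step from $X_t$ to $X_{t+1}$, set
\[
h_i(r):=L_t(X_t).
\]
Also set $h_i(0):=0$. Since we are on a tree, the crossings alternate in direction, and the first one is from $v_i$ to $v_{i+1}$. We use the following observation several times.
\begin{equation}\label{eq:frozen}
\parbox{0.84\textwidth}{While $e_i$ has been crossed exactly $r$ times, the endpoint which it separates from the walk has local time $h_i(r)$.}
\end{equation}

\begin{lemma}\label{lem:clock}
For $1\le i\le m-2$ and every $r\ge1$ such that the $r$-th crossing of $e_i$ takes place,
\[
\frac1{2q}K_ik^{r-1}\le h_i(r)\le2qK_ik^{r-1}.
\]
\end{lemma}

\begin{proof}
Before the first crossing, $v_{i+1}$ is unvisited, so it is last in the list of Section~\ref{sec:unif}. At the $j$-th visit to $v_i$ it is therefore chosen exactly when $U(v_i,j)>1-p$, where $p$ is its current probability. This is the largest of the probabilities, so $p\ge1/(3K_i)$. If $j\le K_i/q$, then at least $K_i/2$ pendant paths are still unvisited, and each is entered with the same probability $p$. In that case $p\le2/K_i$. Now (G2) gives
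\begin{equation}\label{eq:first}
K_i/q\le h_i(1)\le qK_i.
\end{equation}

By \eqref{eq:frozen}, the $(r+1)$-st crossing is a step to a vertex of local time $h_i(r)$. Since $K_{i+1}\le qK_i$, Lemma~\ref{lem:gain}(b) shows that $h_i(r+1)=kh_i(r)(1+\delta_r)$, where
\[
|\delta_r|\le\frac{CqK_i\log(qh_i(r))}{kh_i(r)}
=\frac{CK_i}{q^2}\cdot\frac{\log(qh_i(r))}{qh_i(r)}.
\]
Suppose that $qh_i(r)\ge2^{r-1}K_i$, which holds for $r=1$. As $(\log x)/x$ decreases on $[e,\infty)$ and $K_i\le q^{m+4}$, we get
\[
|\delta_r|\le Cr2^{-r}q^{-2}\log q.
\]
For large $q$, these bounds sum over $r\ge1$ to at most $1/4$. In particular $h_i(r+1)\ge2h_i(r)$, so the supposition holds for all $r$ by induction. All partial products of the factors $1+\delta_r$ then lie in $[1/2,2]$. Together with \eqref{eq:first}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:straight}
Let $2\le i\le m-2$. After arriving at $v_i$ from one of $v_{i-1}$ and $v_{i+1}$, the walk does not step back to that vertex before it has stepped to the other.
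\end{lemma}

\begin{proof}
Suppose not, and consider the first failure at $v_i$. Let $u$ be the spine neighbour from which the walk arrived and to which it returns, and let $w$ be the other one. Up to this arrival, the crossings of the two spine edges at $v_i$ have occurred in the order
\[
e_{i-1},\ e_i,\ e_i,\ e_{i-1},\ e_{i-1},\ e_i,\ e_i,\ \dots
\]
So if the arrival was the $r$-th crossing of $\{u,v_i\}$, then $\{v_i,w\}$ has been crossed exactly $r-1$ times. Let $t$ be the time of the step back to $u$. The ratio of $K_{i-1}$ and $K_i$ is $q^{\pm1}$, so \eqref{eq:frozen} and Lemma~\ref{lem:clock} give
\[
L_t(u)\ge q^3/2\qquad\text{and}\qquad L_t(w)\le\frac{4q^3}kL_t(u)=\frac4qL_t(u).
\]
By \eqref{eq:choice} and \eqref{eq:eps}, $L_t(u)\le(8/q)L_t(u)+2B\log q$. This is impossible for large $q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}\label{sec:proofblock}

\begin{proof}
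Define
\[
A:=q^{-1}\one_G+\one_{G^c}\prod_{i=0}^mZ_{v_i}.
\]
On $G^c$, both \eqref{eq:desc} and \eqref{eq:asc} follow by applying \eqref{eq:lip} along the spine.

Assume that $G$ holds, and fix $n$. Let $c_i$ be the number of crossings of $e_i$ completed by time $n$, and let $y_i:=h_i(c_i)$. By \eqref{eq:frozen}, $y_i$ is the local time at time $n$ of one endpoint of $e_i$. Retain only the steps of the walk along $e_1,\dots,e_{m-2}$. By Lemma~\ref{lem:straight}, the resulting path changes direction only at $v_1$ and $v_{m-1}$. Hence
\[
|c_1-c_{m-2}|\le1.
\]

If the block is descending, put $(a,b,x,x')=(m-2,1,v_m,v_{-1})$. If it is ascending, put $(a,b,x,x')=(1,m-2,v_0,v_{m+1})$. In both cases $K_b=q^{m-3}K_a$. If $c_a\ge2$, then $c_b\ge c_a-1\ge1$, and Lemma~\ref{lem:clock} gives
\[
y_a\le2qK_ak^{c_a-1},\qquad y_b\ge\frac1{2q}K_bk^{c_a-2}.
\]
If $c_a\le1$, then $y_a\le2qK_a$. Thus in all cases
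\[
y_a\le4q^{9-m}y_b+2qK_a.
\]
Each endpoint of $e_a$ is within distance two of $x$, and each endpoint of $e_b$ is within distance three of $x'$. Applying Lemma~\ref{lem:gain}(a) at most five times, we obtain
\[
L_n(x)\le(3k)^5\cdot4q^{9-m}L_n(x')+\Lambda_1=972\,q^{-2}L_n(x')+\Lambda_1,
\]
where $\Lambda_1$ depends only on $\beta$ and $q$. For $q\ge972$ this gives \eqref{eq:desc} or \eqref{eq:asc}, with $\Lambda=\Lambda_1+1$.

Finally, take $\theta:=1/\log q\le1/2$. By independence and \eqref{eq:EZ}, $\E\big[\prod_iZ_{v_i}\big]\le q^C$. The Cauchy--Schwarz and Jensen inequalities give
\[
\E[A^\theta]\le q^{-\theta}+\P(G^c)^{1/2}\,\E\Big[\prod_{i=0}^mZ_{v_i}\Big]^{\theta}\le e^{-1}+e^{C}\P(G^c)^{1/2}.
\]
By \eqref{eq:PG}, this is at most $1/2$ for large $q$.
\end{proof}

\section{Markov chains dominating the local times}\label{sec:chains}

In this section we prove Theorem~\ref{thm:main}. Fix $q,\theta,\Lambda$ as in Proposition~\ref{prop:block}, and let $\T$ have degrees at most $\Delta$.

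Let $\ell\ge1$ be an integer, to be chosen below. Replace every edge $\{x^-,x\}$ of $\T$ by $\ell$ blocks in series. Join $x^-$ to the vertex $v_0$ of the first block, the vertex $v_m$ of each block to the vertex $v_0$ of the next, and the vertex $v_m$ of the last block to $x$. Let $\T^-$ be the resulting tree when all blocks are descending, and $\T^+$ the tree when all are ascending. These trees have the form required in Theorem~\ref{thm:main}, with $M=\ell(m+1)+1$.

The vertices of $\T$ keep their degrees. By \eqref{eq:EZ}, there is $C_0\ge1$, depending only on $\beta$ and $\Delta$, such that
\begin{equation}\label{eq:C0}
\E[(2Z_x)^\theta]\le C_0\qquad\text{for every vertex $x$ of }\T.
\end{equation}

\subsection{The forward chain}

The transfer inequality contracts large local times. We combine it with the fact that a block has a positive chance of stopping the walk when the local time in front of it is small. The Lyapunov function below is of the kind used in the proof of Harris' theorem in \cite{HM}. Let $\mathcal S:=\{0\}\cup[1,\infty)$.

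\begin{lemma}\label{lem:lyap}
There exist $\kappa\ge1$ and $\gamma\in[1/2,1)$, depending only on $\beta$, such that the following holds with $\mathcal V(y):=(\kappa+y^\theta)\one_{\{y>0\}}$. For each descending block there is a random non-decreasing map $\Phi:\mathcal S\to\mathcal S$, determined by the variables $U(x,\cdot)$ with $x$ in the block, such that a.s.
\[
L_n(v_m)\le\Phi\big(L_n(v_{-1})\big)\quad\text{for all }n\ge0,
\]
and $\E[\mathcal V(\Phi(y))]\le\gamma\mathcal V(y)$ for all $y\in\mathcal S$.
\end{lemma}

\begin{proof}
Put $b:=1+\Lambda^\theta$, and choose an integer $h$ with $h^\theta\ge4b$. Let
\[
H:=\big\{U(v_0,j)\le e^{-\beta h}/d_{v_0}\text{ for all }j\le h\big\},\qquad\delta:=\P(H)>0.
\]
Suppose that $H$ holds and $L_n(v_{-1})\le h$. We claim that every departure from $v_0$ up to time $n$ goes to $v_{-1}$. Assume this for the first $j-1$ departures, and let the $j$-th visit to $v_0$ occur at time $t\le n$. All $j$ arrivals came from $v_{-1}$, so $j\le L_t(v_{-1})\le h$. Moreover $v_{-1}$ is the only visited neighbour of $v_0$. It is therefore first in the list of Section~\ref{sec:unif}, and $p_1\ge e^{-\beta h}/d_{v_0}\ge U(v_0,j)$. This proves the claim, and hence $L_n(v_m)=0$.

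Set $\Phi(y):=0$ if $y=0$, or if $y\le h$ and $H$ holds. Otherwise set $\Phi(y):=A(y+1)+\Lambda$. This map is non-decreasing. It gives the stated domination by the claim and \eqref{eq:desc}.

Let $\kappa:=2b/\delta$. For $y\ge1$, subadditivity of $t\mapsto t^\theta$ gives
\[
\E[\mathcal V(\Phi(y))]\le\kappa\big(1-\delta\one_{\{y\le h\}}\big)+\tfrac12y^\theta+b.
\]
If $y\le h$, the right-hand side is at most $(1-\delta/2)\mathcal V(y)$. If $y>h$, it is at most
\[
\kappa+\tfrac34y^\theta\le\frac{\kappa+\frac34h^\theta}{\kappa+h^\theta}\,\mathcal V(y).
\]
Take $\gamma$ to be the larger of these two factors.
\end{proof}

We now fix $\ell$ so large that
\begin{equation}\label{eq:ell}
C_0\gamma^\ell\le\frac1{2\Delta}.
\end{equation}

\begin{proposition}\label{prop:forward}
On $\T^-$, almost surely the following holds for all large $r$: as long as $L_n(\rho)\le2^r$, the walk has not visited any vertex of generation $r$ of $\T$.
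\end{proposition}

\begin{proof}
Let $x\ne\rho$ be a vertex of $\T$, and let $w$ be its parent in $\T^-$. If $L_n(w)=0$, then $L_n(x)=0$. Otherwise \eqref{eq:lip} applies. In both cases $L_n(x)\le\Psi_x(L_n(w))$, where $\Psi_x(y):=2Z_xy$. By \eqref{eq:C0}, $\E[\mathcal V(\Psi_x(y))]\le C_0\mathcal V(y)$.

Suppose that $x$ is in generation $r$ of $\T$. Let $F_x$ be the composition, in order of distance from the root, of the $r\ell$ maps $\Phi$ and the $r$ maps $\Psi$ met on the way from $\rho$ to $x$. These maps are non-decreasing, so
\[
L_n(x)\le F_x\big(L_n(\rho)\big)\qquad\text{for all }n\ge0.
\]
They depend on disjoint families of uniform variables. Applied successively to a deterministic $y\in\mathcal S$, they therefore produce a Markov chain. By Lemma~\ref{lem:lyap} and \eqref{eq:ell},
\[
\P(F_x(y)>0)\le\E[\mathcal V(F_x(y))]\le(2\Delta)^{-r}\mathcal V(y).
\]
Generation $r$ has at most $\Delta^r$ vertices, and $\theta\le1/2$. So the probability that $F_x(2^r)>0$ for some $x$ in this generation is at most $2^{-r}(\kappa+2^{r/2})$. The Borel--Cantelli lemma completes the proof.
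\end{proof}

\subsection{The backward chain}

\begin{proposition}\label{prop:backward}
On $\T^+$, we have $\sup_nL_n(\rho)<\infty$ almost surely.
\end{proposition}

\begin{proof}
Fix an infinite ray $x_0=\rho,x_1,x_2,\dots$ of $\T$. Let $A_{r,1},\dots,A_{r,\ell}$ be the variables given by Proposition~\ref{prop:block} for the blocks between $x_r$ and $x_{r+1}$, in order. Apply \eqref{eq:lip} at $x_r$, and then \eqref{eq:asc} to each of these blocks. This gives
\[
L_n(x_r)+1\le\alpha_r\big(L_n(x_{r+1})+1\big)+\eta_r,
\]
where
\[
\alpha_r:=Z_{x_r}\prod_{i=1}^\ell A_{r,i},\qquad
\eta_r:=\Lambda Z_{x_r}\sum_{j=0}^{\ell-1}\prod_{i=1}^jA_{r,i}.
\]
The pairs $(\alpha_r,\eta_r)$ are independent and do not depend on $n$. By \eqref{eq:C0}, \eqref{eq:ell} and $\gamma\ge1/2$,
\[
\E[\alpha_r^\theta]\le C_02^{-\ell}\le\tfrac12,\qquad\E[\eta_r^\theta]\le2C_0\Lambda^\theta.
\]
For fixed $n$ we have $L_n(x_r)=0$ whenever $r>n$. Iterating from such an $r$ back to the root, we obtain
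\[
L_n(\rho)+1\le S:=\sum_{r\ge0}\alpha_0\cdots\alpha_{r-1}(\eta_r+1).
\]
Since $\E[S^\theta]\le\sum_{r\ge0}2^{-r}(2C_0\Lambda^\theta+1)<\infty$, the variable $S$ is a.s.\ finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(i) Until it visits generation $r$ of $\T$, the walk on $\T^-$ stays within distance $Mr+1$ of $\rho$. If $L_n(\rho)$ were bounded, Proposition~\ref{prop:forward} would confine the walk to a finite set, contrary to Lemma~\ref{lem:dich}. By the same lemma, the walk is a.s.\ recurrent.

If $2^{r-1}\le n<2^r$, then $L_n(\rho)\le2^r$. Proposition~\ref{prop:forward} therefore gives, a.s.\ for all large $n$,
\[
\max_{t\le n}|X_t|\le M(\log_2n+1)+1.
\]
The lower bound is Lemma~\ref{lem:log}.

(ii) This follows from Proposition~\ref{prop:backward} and Lemma~\ref{lem:dich}.
\end{proof}

\section{Quasi-independent percolation}\label{sec:perc}

In this section $\T$ is again arbitrary. We define a percolation whose infinite paths force transience, and we use it to prove Theorem~\ref{thm:br}. Comparisons of this kind are standard for self-interacting walks on trees; see \cite{Volkov,CKS}. The second moment argument is that of Lyons \cite{Lyons89}. We end with the proof of Corollary~\ref{cor}.

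\subsection{Rubin's construction and the percolation}

We use a second construction of $\X$, by Rubin's method \cite{Davis}. Attach to each oriented edge $(v,u)$ a clock and an independent Poisson process of rate one, with first point $\xi(v,u)$. While the walk is at $v$, the clock of each edge $(v,u)$ advances at speed $e^{-\beta L(u)}$, where $L(u)$ is the current number of visits to $u$. All other clocks are paused. The walk jumps along the first edge whose clock reaches a new point of its Poisson process. By the memoryless property, the sequence of positions has the law \eqref{eq:law}.

Let $\xi(\rho,\rho^-)$ be one further independent exponential variable of mean one. For a child $u$ of $v$, call the edge $\{v,u\}$ \textbf{open} if
\[
\xi(v,u)<e^\beta\xi(v,v^-).
\]
Each edge is open with probability $p:=1/(1+e^{-\beta})$. The families of edges from distinct vertices to their children are independent. An \textbf{open ray} is an infinite path of open edges, directed away from the root and starting at any vertex.

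\begin{lemma}\label{lem:ray}
If there is an open ray, then $\X$ is not recurrent.
\end{lemma}

\begin{proof}
Let $w_0,w_1,\dots$ be an open ray. We may assume that $w_0\ne\rho$. Suppose that $\X$ is recurrent. Then the time $\tau_i$ of the first step from $w_i$ to its parent is finite for every $i$.

Whenever the walk is at $w_i$, the parent has been visited, so the clock of $(w_i,w_i^-)$ has speed at most $e^{-\beta}$. By the time of the step at $\tau_i$, the total holding time at $w_i$ is therefore at least $e^\beta\xi(w_i,w_i^-)$. This exceeds $\xi(w_i,w_{i+1})$. The clock of $(w_i,w_{i+1})$ has speed one until $w_{i+1}$ is visited. So the walk has stepped to $w_{i+1}$, and come back, before $\tau_i$. Hence $\tau_{i+1}<\tau_i$ for all $i$, which is impossible.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:br} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:br}]
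Choose $\lambda$ with $1/p<\lambda<\br(\T)$. By the max-flow min-cut theorem \cite[Chapter~3]{LP}, there is $f:V\to[0,\infty)$ with $f(\rho)>0$ such that $f(v)$ equals the sum of $f$ over the children of $v$, and $f(v)\le\lambda^{-|v|}$ for $v\ne\rho$.

Write $\rho\leftrightarrow v$ if all edges between $\rho$ and $v$ are open, and put
\[
Y_n:=p^{-n}\sum_{|v|=n}f(v)\one_{\{\rho\leftrightarrow v\}}.
\]
Then $\E[Y_n]=f(\rho)$. Let $|x|=|y|=n$, and let $u$ be the last common vertex of the paths from $\rho$ to $x$ and to $y$. Discarding one of the two edges that leave $u$, if $x\ne y$, we get
\[
\P(\rho\leftrightarrow x,\ \rho\leftrightarrow y)\le p^{2n-|u|-1}.
\]
Consequently
\[
\E[Y_n^2]\le\frac1p\sum_{|u|\le n}p^{-|u|}f(u)^2
\le\frac{f(\rho)}p\Big(f(\rho)+\sum_{j\ge1}(\lambda p)^{-j}\Big)<\infty,
\]
uniformly in $n$. By the Cauchy--Schwarz inequality, $\inf_n\P(Y_n>0)>0$. Since $\T$ is locally finite, an open ray exists with positive probability.

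The existence of an open ray is a tail event for the independent families $\xi(v,\cdot)$, $v\in V$. It therefore has probability one. Lemmas~\ref{lem:ray} and~\ref{lem:dich} show that $\X$ is a.s.\ transient.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The cutsets of $\T^\pm$ are obtained from those of $\T$ by choosing, for each edge $e$ of the cutset, one of the $M$ edges $e'$ into which it is subdivided. These satisfy $M(|e|-1)<|e'|\le M|e|$. Hence
\[
\br_r(\T^\pm)=\br_r(\T),\qquad\br(\T^\pm)=\br(\T)^{1/M}.
\]

(a) For $s<\infty$, let $\T$ be a spherically symmetric tree in which each vertex has one or two children and generation $n$ has size of order $n^s$. The cutsets formed by whole generations show that $\br_r(\T)\le s$. The flow which splits equally at each vertex shows that $\br_r(\T)\ge s$. For $s=\infty$, take the binary tree. Now apply Theorem~\ref{thm:main}.

(b) Let $\T$ be the binary tree. The tree $\T^-$ has bounded degree and is quasi-isometric to $\T$, so it is non-amenable and simple random walk on it is transient \cite{LP}. By Theorem~\ref{thm:main}, ${\rm TSAW}(\beta)$ is recurrent on $\T^-$. By Theorem~\ref{thm:br}, ${\rm TSAW}(\beta')$ is transient on $\T^-$ as soon as $1+e^{-\beta'}<2^{1/M}$.
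\end{proof}

\end{document}
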